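# Central sets and proximality in balanced Arnoux–Rauzy words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucci, Puzynina and Zamboni determined which factors of a Sturmian word occur along a central set. They asked whether their results extend to Arnoux–Rauzy words, and which pairs of such words are proximal. We determine the proximal pairs and the central occurrence sets for every balanced Arnoux–Rauzy word, on any alphabet. We also show that the Sturmian rule "central if and only if a prefix" fails for uncountably many words in every Arnoux–Rauzy subshift on at least three letters. Under mild hypotheses it holds almost everywhere. This yields pure discrete spectrum without any recurrence assumption on the directive sequence. The main tool is a coincidence lemma proved by totally unimodular rounding.

## 1. Introduction

For an infinite word $x$ and a nonempty finite word $u$, let $x|_u\subseteq\mathbb N$ be the set of positions at which $u$ occurs in $x$. Two words are *proximal* if they agree on arbitrarily long intervals of $\mathbb N$.

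A subset of $\mathbb N$ is an *IP-set* if it contains all finite sums of distinct terms of an infinite increasing sequence. It is *central* if it has the form $\{n:T^nx\in U\}$ in a compact metric dynamical system, where $U$ is a neighbourhood of a uniformly recurrent point proximal to $x$. Central sets are IP-sets [F]. A set is IP\* (central\*) if it meets every IP-set (central set).

Let $\mathcal A=\{1,\dots,d\}$ with $d\ge2$. For $a\in\mathcal A$, define the substitution
$$\sigma_a(a)=a,\qquad \sigma_a(b)=ab\quad(b\ne a).$$
Fix a *directive sequence* $(a_n)_{n\ge0}$ in which every letter occurs infinitely often, and put $\sigma_{[n,m)}=\sigma_{a_n}\cdots\sigma_{a_{m-1}}$. Let $X_n\subseteq\mathcal A^{\mathbb Z}$ be the subshift whose factors are those of the words $\sigma_{[n,m)}(b)$. Write $X=X_0$, and let $T$ be the shift. The set $\Omega$ of right halves $x_0x_1\cdots$ of points of $X$ is the set of *Arnoux–Rauzy words* with this directive sequence [AR]. For $d=2$ these are the Sturmian words.

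A subshift is *$C$-balanced* if $\bigl||v|_a-|w|_a\bigr|\le C$ for all letters $a$ and all factors $v,w$ of equal length. It is *balanced* if this holds for some $C$. Equivalently, there is a probability vector $f=(f_a)$ such that $|w|_a-|w|f_a$ is bounded over all factors $w$.

Sturmian words are $1$-balanced, but some Arnoux–Rauzy words are unbalanced [CFZ]. If the runs of equal letters in $(a_n)$ have length at most $h$, then $X$ is $C$-balanced with $C$ depending only on $d$ and $h$. This is due to Berthé, Cassaigne and Steiner [BCS] for $d=3$, and to Bowley [Bo, Theorem 2] in general.

### Previous results

Bucci, Puzynina and Zamboni [BPZ, Theorems 1–3] proved the following.

* If $x$ is uniformly recurrent, then $x|_u$ is central if and only if it is an IP-set.
* If $x$ is a nonsingular Sturmian word, then $x|_u$ is central if and only if $u$ is a prefix of $x$. Here *singular* means that some $T^nx$ with $n\geq1$ is the characteristic word. Each subshift has only countably many singular words.
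* If $x$ is a singular Sturmian word, one must add the prefixes of the other word with the same $n$-th shift.

At the end of their Section 5 they leave open the extension to Arnoux–Rauzy words, and the description of the proximal pairs.

Barge and Zamboni [BZ] showed that for two fixed points $x,y$ of an irreducible Pisot substitution, three conditions are equivalent: proximality, strong coincidence, and centrality of $x|_u$ for all prefixes $u$ of $y$.

The other relevant results establish pure discrete spectrum. They cover:

* periodic directive sequences [BJS, BSW, Ba];
* for $d=3$, almost every directive sequence, and *recurrent* directive sequences with bounded runs, by Berthé, Steiner and Thuswaldner [BST1];
* for general $d$, almost every directive sequence with respect to suitable invariant measures [BST2].

In those cases the proximal pairs can be read off from the associated Rauzy fractal tilings. To my knowledge, neither proximality nor centrality had been determined under balance alone.

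### New results

Suppose that $\Omega$ is balanced, with frequency vector $f$. Define
$$D_a(x)=\sup_{t\ge0}\bigl(|x_0\cdots x_{t-1}|_a-tf_a\bigr),\qquad \pi(x)=\bigl(D_1(x),\dots,D_{d-1}(x)\bigr)\bmod 1\ \in\mathbb T^{d-1}.$$

**Theorem A.** *Let $\Omega$ be any balanced Arnoux–Rauzy subshift on $d\ge2$ letters.*

1. *Two words $x,y\in\Omega$ are proximal if and only if $\pi(x)=\pi(y)$. The map $\pi$ is the maximal equicontinuous factor map, onto the minimal rotation of $\mathbb T^{d-1}$ by $\alpha=(f_1,\dots,f_{d-1})$.*
2. *For every $x\in\Omega$ and every $u$, the following are equivalent:*
   * (a) *$x|_u$ is central;*
   * (b) *$x|_u$ is an IP-set;*
   * (c) *for every $k$, the set $x|_u$ contains all nonempty subset sums of some $k$ positive integers;*
   * (d) *for every element $\theta$ of a finite-dimensional torus, $0$ is in the closure of $\{n\theta:n\in x|_u,\ n\ge1\}$;*
   * (e) *$u$ is a prefix of some $y\in\Omega$ with $\pi(y)=\pi(x)$.*
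3. *The set $x|_u$ is IP\*, or equivalently central\*, if and only if $u$ is a prefix of every $y\in\Omega$ with $\pi(y)=\pi(x)$.*

For $d=2$ the hypothesis always holds, and $\pi(x)$ is the intercept of $x$. Its nontrivial fibres are exactly the singular pairs. Thus Theorems 2 and 3 of [BPZ] are the case $d=2$ of Theorem A.

Conditions (c) and (d) also strengthen [BPZ, Theorem 1] for these words. The implication (c)$\Rightarrow$(b) is false for the Thue–Morse word; see [BPZ, Sections 3 and 6].

Call a finite word *complete* if it contains every letter.

**Theorem B.** *Suppose that there are integers $C,L$ such that*

* (B1) *$X_n$ is $C$-balanced for infinitely many $n$;*
* (B2) *$a_n\cdots a_{n+L-1}$ is complete for infinitely many $n$.*

*Then $\Omega$ is balanced, the fibres of $\pi$ have bounded cardinality, and Haar-almost every fibre is a single point. Consequently:*

1. *The system is uniquely ergodic and measurably isomorphic to the rotation by $\alpha$.*
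2. *For almost every $x$, and for a residual set of $x$, the set $x|_u$ is central exactly when $u$ is a prefix of $x$, and it is then IP\*.*
3. *There is a constant $K$ such that, for every $x$, at most $K$ words $u$ of each length have $x|_u$ central.*

**Corollary.** *Theorem B applies in each of the following cases.*

1. *$d=3$ and the runs in $(a_n)$ are bounded.*
2. *$d$ is arbitrary, the runs are bounded, and (B2) holds.*
3. *$d$ is arbitrary and, for some $L$, the set of $n$ in (B2) has positive lower density.*

Case 1 removes the recurrence hypothesis from the pure discrete spectrum theorem of [BST1] quoted above. Case 2 includes, for example, $(12)(34)(12)^2(34)^2(12)^3(34)^3\cdots$, no tail of which is recurrent. Case 3 includes every directive sequence in which each letter has bounded gaps. It also includes almost every sequence for any ergodic shift-invariant measure charging every letter.

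The exceptional set in Theorem B(2) is countable only in the Sturmian case. The next theorem needs no balance assumption.

**Theorem C.** *Every Arnoux–Rauzy subshift on $d\ge3$ letters contains uncountably many words $x$ for which at least two of the sets $x|_a$, $a\in\mathcal A$, are central. In particular, the verbatim extension of [BPZ, Theorem 2] fails in every such subshift.*

We do not classify the central occurrence sets of unbalanced words. Some unbalanced Arnoux–Rauzy subshifts are weakly mixing [CFM]. In those, every factor has a central occurrence set, by the proof of [BPZ, Theorem 5].

## 2. Lines and towers

We use two standard facts. Each $X_n$ is infinite and minimal. Also, $X_n$ is the set of shifts of points of $\sigma_{a_n}(X_{n+1})$.

Let $e_a$ be the unit vectors of $\mathbb R^d$, and put $S(v)=\sum_av_a$. The incidence matrix $M_a\in GL_d(\mathbb Z)$ of $\sigma_a$ acts as follows:
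$$M_av\ \text{ is }v\text{ with its $a$-coordinate replaced by }S(v).\tag{1}$$
Put $M_{[n,m)}=M_{a_n}\cdots M_{a_{m-1}}$.

We represent words by broken lines, as is usual in this subject (see [BK, BST1]). A *line* is a set $\ell=\{\ell(t):t\in\mathbb Z\}\subset\mathbb Z^d$ such that
$$S(\ell(t))=t,\qquad \ell(t+1)-\ell(t)=e_{x_t}$$
for some $x\in\mathcal A^{\mathbb Z}$, called its *word*. Let $\bar\ell$ be the polygonal curve joining consecutive vertices.

The *children* of $p\in\mathbb Z^d$ under $\sigma_a$ are $M_ap$ and $M_ap+e_a$. Iterating gives the *descendants* of $p$ under a product of substitutions. The set
$$\sigma_a(\ell):=M_a\ell+\{0,e_a\}$$
of all children of vertices of $\ell$ is a line, whose word is a shift of $\sigma_a(x)$. For difference sets we get
$$\sigma_a(\ell)-\sigma_a(\ell')=M_a(\ell-\ell')+\{-e_a,0,e_a\}.\tag{2}$$

The set $M_a\ell$ consists exactly of the vertices of $\sigma_a(\ell)$ that are followed by a step $e_a$. So $\sigma_a(\ell)$ determines $\ell$. Since $M_a\in GL_d(\mathbb Z)$, every line $\ell$ with word in $X$ has a unique *tower*: a sequence of lines $\ell_n$, with words in $X_n$, such that
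$$\ell_0=\ell,\qquad \ell_n=\sigma_{a_n}(\ell_{n+1}).$$

Define
$$H_n(v)=S(M_{[0,n)}v),\qquad h_n=H_n(e_{a_n}),\qquad q_n=1+h_0+\dots+h_{n-1}.$$
Thus $H_n(e_b)=|\sigma_{[0,n)}(b)|$. Passing from $n$ to $n+1$ adds $h_n$ to $d-1$ of these lengths and fixes the remaining one. By induction,
$$\max_bH_n(e_b)\le q_n\le\sum_bH_n(e_b),\qquad q_{n+1}=q_n+h_n\le2q_n.\tag{3}$$

Let $u_0$ be the empty word and $u_{n+1}=\sigma_{[0,n)}(a_n)u_n$, so that $|u_n|=q_n-1$. For every right-infinite word $y$, the word $\sigma_{[0,n)}(y)$ begins with $u_n$. This follows by induction, because $\sigma_{a_n}(y)$ begins with $a_n$.

Hence $u_n$ is both a prefix and a suffix of $u_{n+1}$. The limit $\tilde\omega=\lim u_n\in\Omega$ is the characteristic word. If $\ell$ has word $x\in X$, we also obtain
$$p\in\ell_n\quad\Longrightarrow\quad u_n\text{ occurs in }x\text{ at position }H_n(p).\tag{4}$$

## 3. The rounding lemma

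We use two classical facts [Sch, Chapter 19].

* A $0$–$1$ matrix in which the ones of each column are consecutive is totally unimodular.
* (Hoffman–Kruskal) If $A$ is totally unimodular and $r,r',s,s'$ are integer vectors, then all vertices of the polytope $\{\xi:r\le\xi\le r',\ s\le A\xi\le s'\}$ are integral.

**Lemma 1.** *Let $\tau=\sigma_{b_0}\cdots\sigma_{b_{k-1}}$ and $M=M_{b_0}\cdots M_{b_{k-1}}$, for arbitrary letters $b_j$. Let $\ell,\ell'$ be arbitrary lines. If there are $z\in\bar\ell$ and $z'\in\bar\ell'$ with $\|M(z-z')\|_1<1$, then $\tau(\ell)$ and $\tau(\ell')$ have a common vertex.*

The important point is that the threshold $1$ does not depend on $\tau$.

*Proof.* Put $v^k=z-z'$ and $v^j=M_{b_j}v^{j+1}$ for $0\le j<k$. Then $\|v^0\|_1<1$. We round all the vectors $v^j$ simultaneously.

For each letter $a$, partition $\{0,\dots,k\}$ into intervals by cutting between $j$ and $j+1$ whenever $b_j=a$. By (1), the coordinate $v^j_a$ is constant as $j$ ranges over one such interval.

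Introduce one real variable $\xi_{a,I}$ for each letter $a$ and each interval $I$ of its partition. A choice of $\xi$ defines vectors $g^0,\dots,g^k$ by $g^j_a=\xi_{a,I}$ for $j\in I$. Let $Q$ be the polytope defined by
$$\lfloor v^j_a\rfloor\le g^j_a\le\lceil v^j_a\rceil,\qquad \lfloor S(v^j)\rfloor\le S(g^j)\le\lceil S(v^j)\rceil\qquad\text{for all }a,j.$$
It is nonempty, because the choice $g^j=v^j$ is allowed.

The first family of inequalities gives integer bounds on individual variables. In the second family, $\xi_{a,I}$ appears, with coefficient $1$, exactly in the consecutive rows $j\in I$. Therefore $Q$ has integral vertices.

No coordinate $g^0_a$ takes both positive and negative values on $Q$. So $\|g^0\|_1$ is a linear function on $Q$. Its minimum is at most $\|v^0\|_1<1$ and is attained at an integral point. Fix such a point. Then $g^0=0$.

By construction, $g^j$ and $M_{b_j}g^{j+1}$ agree outside the coordinate $b_j$. Their $b_j$-coordinates are $g^j_{b_j}$ and $S(g^{j+1})$. Each of these is the floor or the ceiling of the same real number $v^j_{b_j}=S(v^{j+1})$. Hence
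$$g^j\in M_{b_j}g^{j+1}+\{-e_{b_j},0,e_{b_j}\}.\tag{5}$$

Finally, write $z=p+se_b$ and $z'=p'+s'e_c$, where $s,s'\in[0,1]$, $\{p,p+e_b\}\subset\ell$ and $\{p',p'+e_c\}\subset\ell'$. Whether or not $b=c$, every coordinatewise rounding of $z-z'$ belongs to $\{p,p+e_b\}-\{p',p'+e_c\}$. So $g^k\in\ell-\ell'$. By (2) and (5), it follows that $0=g^0\in\tau(\ell)-\tau(\ell')$. ∎

## 4. Proof of Theorem A

Assume that $X$ is balanced. The function $x\mapsto e_{x_0}-f$ is continuous and has bounded Birkhoff sums on the minimal system $X$. By the Gottschalk–Hedlund theorem [GH], it equals $\rho\circ T-\rho$ for some continuous $\rho:X\to\mathbb R^d$.

Forward orbits are dense, so $D_a(x)=\max\rho_a-\rho_a(x)$. Thus $D=(D_1,\dots,D_d)$ is continuous on $X$. It depends only on the right half of $x$, so it is continuous on $\Omega$ as well. It satisfies
$$D(x)-D(Tx)=e_{x_0}-f.\tag{6}$$

It follows that $\pi(Tx)=\pi(x)+\alpha$. Also, $S\circ D$ is invariant, hence constant. So $\pi(x)=\pi(y)$ if and only if $D(x)-D(y)$ is an integer vector, and this vector has sum $0$.

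For $x,y\in X$ with $\pi(x)=\pi(y)$, define the *aligned lines* $\ell,\ell'$ to be the lines with words $x,y$ and with
$$\ell(0)=0,\qquad \ell'(0)=D(x)-D(y).$$
By (6), for all $t\in\mathbb Z$,
$$\ell(t)-tf=D(x)-D(T^tx),\qquad \ell'(t)-tf=D(x)-D(T^ty).\tag{7}$$

**Proposition 2.** *The towers of aligned lines satisfy $\ell_n\cap\ell'_n\ne\emptyset$ for every $n$.*

*Proof.* Let $\eta_m$ be the supremum of $\|D(w)-D(\tilde\omega)\|_1$ over all $w\in\Omega$ beginning with $u_m$. By continuity, $\eta_m\to0$. By (4) and (7), every vertex $z$ of $\ell_m$ or $\ell'_m$ satisfies
$$\bigl\|M_{[0,m)}z-H_m(z)f-\bigl(D(x)-D(\tilde\omega)\bigr)\bigr\|_1\le\eta_m.\tag{8}$$
By convexity, (8) holds at every point of $\bar\ell_m\cup\bar\ell'_m$.

The function $H_m$ takes every real value on each of these curves. Choose $z_m\in\bar\ell_m$ and $z'_m\in\bar\ell'_m$ at which it vanishes. Then $\|M_{[0,m)}(z_m-z'_m)\|_1\le2\eta_m$. For fixed $n$, therefore,
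$$M_{[n,m)}(z_m-z'_m)=M_{[0,n)}^{-1}M_{[0,m)}(z_m-z'_m)\longrightarrow0\qquad(m\to\infty).$$
For large $m$, apply Lemma 1 to $\ell_m$, $\ell'_m$ and $\tau=\sigma_{[n,m)}$. ∎

*Proof of part 1.* Suppose $\pi(x)=\pi(y)$, and extend $x,y$ to points of $X$. Let $(x^*,y^*)$ be a limit point of $(T^tx,T^ty)$ as $t\to+\infty$. Then $\pi(x^*)=\pi(y^*)$.

By Proposition 2 and (4), each $u_n$ occurs at a common position in $x^*$ and $y^*$. Hence it occurs at a common positive position in $x$ and $y$. So $x$ and $y$ are proximal.

Conversely, $\pi(T^tx)-\pi(T^ty)$ does not depend on $t$. By uniform continuity it vanishes for a proximal pair.

To see that the rotation is minimal, let $k\in\mathbb Z^d$ satisfy $k\cdot f=0$. Applying (8) to the two ends of a step $e_b$ gives
$$\|M_{[0,m)}e_b-H_m(e_b)f\|_1\le2\eta_m.$$
So the integers $k\cdot M_{[0,m)}e_b$ vanish for all $b$ when $m$ is large, and hence $k=0$. Thus $1,f_1,\dots,f_{d-1}$ are rationally independent, the rotation is minimal, and $\pi$ is onto. Every equicontinuous factor map identifies proximal points, so it factors through $\pi$.

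*Proof of part 2.* The implication (a)$\Rightarrow$(b) is in [F], and (b)$\Rightarrow$(c) is trivial.

For (c)$\Rightarrow$(d), take $n_1,\dots,n_k$ as in (c). When $k$ is large, two of the points $(n_1+\dots+n_j)\theta$ are close. Their difference is $n\theta$ for a nonempty subset sum $n$.

For (d)$\Rightarrow$(e), choose $n_i\in x|_u$ with $n_i\alpha\to0$. Any limit point $y$ of $T^{n_i}x$ begins with $u$ and satisfies $\pi(y)=\pi(x)$.

For (e)$\Rightarrow$(a), the word $y$ is uniformly recurrent, and it is proximal to $x$ by part 1. The cylinder $[u]$ is a neighbourhood of $y$, and $x|_u=\{n:T^nx\in[u]\}$.

*Proof of part 3.* Suppose some word in the fibre of $x$ begins with $v\neq u$, where $|v|=|u|$. Then $x|_v$ is a central set disjoint from $x|_u$, so $x|_u$ is neither central\* nor IP\*.

Otherwise, no $x|_v$ with $v\ne u$ and $|v|=|u|$ is an IP-set. By Hindman's theorem [H], a finite union of sets that are not IP-sets is not an IP-set. So $\mathbb N\setminus x|_u$ is not an IP-set. Thus $x|_u$ is IP\*, and hence central\*. ∎

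## 5. A distance that decreases under substitution

This section does not assume balance. For $v\in\mathbb Z^d$, let $v^+$ and $v^-$ be its coordinatewise positive and negative parts. Put
$$\|v\|_*=\max\bigl(S(v^+),S(v^-)\bigr),\qquad \delta(p,\ell')=\min_{p'\in\ell'}\|p-p'\|_*.$$

Suppose $v=p-p'$ has $S(v)>0$. Moving $p'$ one step forward along $\ell'$ lowers $S(v)$ by one and increases no coordinate of $v^+$. If $S(v)<0$, moving $p'$ backward has the symmetric effect. We call this *sliding*. It shows that
$$\delta(p,\ell')=\|p-\ell'(S(p))\|_*.\tag{9}$$

**Lemma 3.** *Let $\ell'$ be a line, $p\in\mathbb Z^d$, and $\tau=\sigma_{b_0}\cdots\sigma_{b_{k-1}}$.*

1. *Every descendant $\hat p$ of $p$ satisfies $\delta(\hat p,\tau(\ell'))\le\delta(p,\ell')$.*
2. *If $b_0\cdots b_{k-1}$ is complete and $\delta(p,\ell')\ge1$, the inequality is strict for some descendant.*

*Proof.* Put $r=\delta(p,\ell')$ and $v=p-\ell'(S(p))$. Then $S(v)=0$ and $S(v^+)=S(v^-)=r$.

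By (1), $M_av$ is $v$ with its $a$-coordinate set to zero, so $\|M_av\|_*\le r$. Each child of $p$ differs by $M_av$ from the corresponding child of $\ell'(S(p))$. This proves part 1 by induction.

For part 2, apply the substitutions one at a time, beginning with $\sigma_{b_{k-1}}$. We track a difference between a descendant of $p$ and a vertex of the current line. By part 1, it suffices to reach a difference of norm less than $r$ at some stage.

Letters outside the support of $v$ fix $v$. Let $a$ be the first letter applied that lies in the support. Assume $v_a<0$; the other case is symmetric. After applying $M_a$ and sliding, we have a difference $w$ with
$$S(w)=1,\qquad w^+\le v^+.\tag{10}$$

Whenever (10) holds with $w^+\ne v^+$, we have $\|w\|_*<r$ and are done. So suppose $w^+=v^+$, which gives $S(w^-)=r-1$. Let $c$ be the next letter applied. The vector $M_cw-e_c$ is a difference of children, and by (1) it is $w$ with its $c$-coordinate set to zero.

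* If $w_c\le0$, its sum is at least $1$, and sliding restores (10).
* If $w_c>0$, its positive and negative parts both have sum at most $r-1$, and we are done.

Some letter $b$ has $v_b>0$. By completeness and the choice of $a$, it is applied after $a$. So the process succeeds at the latest when $c=b$. ∎

## 6. Proofs of Theorem B and its corollary

Some $X_n$ is balanced, say with frequency vector $f'$. The letter-count vectors of factors of $X$ then stay within bounded distance of $\mathbb R M_{[0,n)}f'$. So $X$ is balanced.

We work with the fibres of $\pi$ in $X$. The fibres in $\Omega$ are their projections. Put
$$Z=\{(x,y)\in X^2:\pi(x)=\pi(y)\},\qquad B=dC.$$

Let $\ell,\ell'$ be the aligned lines of a pair in $Z$. By Proposition 2, $\ell_m$ and $\ell'_m$ meet. If $X_m$ is $C$-balanced, it follows that $\|\ell_m(t)-\ell'_m(t)\|_\infty\le C$ for all $t$. There are arbitrarily large such $m$. Hence Lemma 3(1) and (9) give
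$$\|\ell_n(t)-\ell'_n(t)\|_*\le B\qquad\text{for all }n,t.\tag{11}$$

**Step 1: the fibres are bounded.** Take $n$ as in (B2). Each word $\sigma_{[n,n+L)}(b)$ is complete and has length at most $2^L$. So every factor of $X_n$ of length $2^{L+1}$ is complete. By (3), $H_n$ increases by at least $q_n$ along any $2^{L+1}$ consecutive steps of $\ell'_n$.

Fix $x$, and hence $\ell$. Choose $s$ with $|H_n(\ell_n(s))|\le q_n$. For any $y$ in the fibre of $x$, (3) and (11) give $|H_n(\ell'_n(s))|\le(B+1)q_n$. With $R=2^{L+1}(B+2)$, we obtain
$$H_n(\ell'_n(s-R))\le-q_n,\qquad H_n(\ell'_n(s+R))\ge q_n.$$

So the restriction of $y$ to $[-q_n,q_n)$ is determined by the vertex $\ell'_n(s)$ and the $2R$ steps around it. By (11), there are at most $K=(2B+1)^dd^{2R}$ possibilities. Since $n$ can be arbitrarily large, the fibre has at most $K$ points.

**Step 2: every $(T\times T)$-invariant probability measure $\lambda$ on $Z$ is carried by the diagonal.** For $p\in\ell_n$, let $I_n(p)$ be the integer interval $[H_n(p),H_n(p)+q_n)$. By (3), these intervals cover $\mathbb Z$. Also by (3), for $p\in\ell_{n+1}$ the interval $I_{n+1}(p)$ is the union of the intervals of the two children of $p$.

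Define Borel sets
$$E_n^r=\{(x,y)\in Z:\ 0\in I_n(p)\text{ for some }p\in\ell_n\text{ with }\delta(p,\ell'_n)\le r\}.$$
By (7), shifting a pair by $t$ translates both aligned lines by $-\ell(t)$. So $(T^tx,T^ty)\in E_n^r$ if and only if $t$ lies in one of the intervals $I_n(p)$ with $\delta(p,\ell'_n)\le r$.

By (11), $E_n^B=Z$. By Lemma 3(1), $E_{n+1}^r\subseteq E_n^r$. Put $E^r=\bigcap_nE_n^r$.

Let $r\ge1$ and let $n$ be as in (B2). By Lemma 3, each interval $I_{n+L}(p)$ with $\delta(p,\ell'_{n+L})\le r$ contains an interval $I_n(\hat p)$ with $\delta(\hat p,\ell'_n)\le r-1$. The first has length at most $2^Lq_n$, and the second has length $q_n$. Therefore
$$E_{n+L}^r\subseteq\bigcup_{|j|\le2^L}(T\times T)^{-jq_n}E_n^{r-1}.$$
Letting $n\to\infty$ along (B2) gives $\lambda(E^r)\le(2^{L+1}+1)\lambda(E^{r-1})$. Since $\lambda(E^B)=1$, we get $\lambda(E^0)>0$.

Let $(x,y)\in E^0$. By (4), for every $n$ the two words have a common occurrence of $u_n$ at a position $t_n$ with $t_n\le0\le t_n+|u_n|$. So they agree on a half-line.

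The distinct pairs that agree on a half-line form a $\lambda$-null set. Indeed, the sets of pairs whose last disagreement is at $t$, for $t\in\mathbb Z$, are disjoint translates of one another. The same holds for first disagreements.

Thus every invariant probability measure on $Z$ charges the diagonal. If one of them also charged the complement, its normalised restriction to the complement would contradict this. Step 2 follows.

**Step 3: conclusion.** For $\theta\in\mathbb T^{d-1}$, let $\lambda_\theta$ be the uniform measure on the finite set $\pi^{-1}(\theta)\times\pi^{-1}(\theta)$. This is a Borel family, because fibres vary upper semicontinuously. The measure $\int\lambda_\theta\,d\theta$ is invariant. By Step 2, almost every fibre is a single point.

Every invariant measure on $X$ projects to Haar measure. So there is exactly one, and $\pi$ is a measurable isomorphism. The points that are alone in their fibres form a $G_\delta$ set. This set contains an orbit, so it is dense. The same conclusions hold on $\Omega$. Statements 2 and 3 now follow from Theorem A. ∎

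**Proof of the corollary.** Bounded runs imply (B1), by the results of [BCS, Bo] quoted in the introduction, applied to every tail of $(a_n)$. This gives case 2. On three letters, a complete word with no complete proper factor has the form $ab^kc$. So bounded runs also imply (B2), which gives case 1.

For case 3 we must verify (B1). We adapt the contraction argument of Avila–Delecroix [AD] and Delecroix–Hejda–Steiner [DHS].

By compactness, choose probability vectors $f^{(j)}$ such that $f^{(j)}$ is proportional to $M_{a_j}f^{(j+1)}$. By (1), $f^{(j)}_{a_j}\ge\frac12$ and $f^{(j)}\ge\frac12f^{(j+1)}$.

Fix $n$ and a letter $a$. For $j\ge n$, put
$$y_j(b)=|\sigma_{[n,j)}(b)|_a-|\sigma_{[n,j)}(b)|f^{(n)}_a,\qquad o_j=-\sum_{n\le i<j}y_i(a_i),\qquad z_j(b)=y_j(b)+o_j.$$
Then $\sum_bf^{(j)}_by_j(b)=0$. The vector $z_{j+1}$ is obtained from $z_j$ by replacing its $a_j$-coordinate with the average $o_j=\sum_bf^{(j)}_bz_j(b)$. Hence $\omega_j=\max z_j-\min z_j$ is nonincreasing, $\omega_n=1$, and $|y_j(b)|\le\omega_j$.

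Suppose $a_j\cdots a_{j+L-1}$ is complete. Let $c$ be the letter whose first occurrence in this block comes last, say at index $i$. Rescale affinely so that $\min z_j=0$, $\max z_j=1$ and $z_j(c)\ge\frac12$.

For $j\le k\le i$, we have $z_k(c)=z_j(c)$ and $f^{(k)}_c\ge2^{-L}$. So the average inserted at step $k$ is at least $2^{-L-1}$. Every coordinate is replaced during these steps. Therefore
$$\omega_{j+L}\le(1-2^{-L-1})\,\omega_j.$$

Let $N(j)$ count the complete blocks of length $L$ that start before $j$. By hypothesis, $N(j)-\beta j\to\infty$ for some $\beta>0$. Minimising over tails gives infinitely many $n$ such that $N(j)-N(n)\ge\beta(j-n)$ for all $j\ge n$. For these $n$, the interval $[n,j+L)$ contains at least $\beta(j-n)/L$ disjoint complete blocks. So $\sum_{j\ge n}\omega_j\le W$, where $W$ depends only on $\beta$ and $L$.

The letter-count vector of a proper prefix of $\sigma_{[n,m)}(b)$ is a descendant of $0$. It is therefore a subsum of $\sum_{n\le j<m}M_{[n,j)}e_{a_j}$. Every factor $w$ of $X_n$ lies between the ends of two such prefixes, so $\bigl||w|_a-|w|f_a^{(n)}\bigr|\le2W$. Thus $X_n$ is $4W$-balanced for infinitely many $n$. ∎

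## 7. Proof of Theorem C

We use a version of the standard binary parametrisation of episturmian words (see [JP]). Fix distinct letters $a,b$. Since $d\ge3$, the set $J=\{j:a_j\notin\{a,b\}\}$ is infinite.

Choose digits $\varepsilon_j=\varepsilon'_j\in\{0,1\}$ freely for $j\in J$. For the other indices, put
$$(\varepsilon_j,\varepsilon'_j)=(1,0)\ \text{ if }a_j=a,\qquad (\varepsilon_j,\varepsilon'_j)=(0,1)\ \text{ if }a_j=b.$$
Define integer vectors by $p_0=0$, $p'_0=e_b-e_a$ and
$$p_j=M_{a_j}p_{j+1}+\varepsilon_je_{a_j},\qquad p'_j=M_{a_j}p'_{j+1}+\varepsilon'_je_{a_j}.$$
By (1), $M_{a_j}(e_a-e_b)+(\varepsilon_j-\varepsilon'_j)e_{a_j}=e_a-e_b$ in all cases. Hence
$$p_j-p'_j=e_a-e_b\qquad\text{for all }j.\tag{12}$$

There is a tower $(\ell_n)$ with $p_n\in\ell_n$ for all $n$. To obtain it, take a line through $p_m$ with word in $X_m$, substitute it down to level $0$, and pass to a diagonal limit as $m\to\infty$. Likewise there is a tower $(\ell'_n)$ with $p'_n\in\ell'_n$. Let $x,y\in X$ be the words of $\ell_0,\ell'_0$.

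By (12) and Lemma 3, $\ell_n$ meets $\ell'_n$ for every $n$. So $x$ and $y$ have a common occurrence of every $u_n$. Moreover $x\ne y$, since $\ell_0$ and $\ell'_0$ meet but $\ell_0(0)\ne\ell'_0(0)$.

By (4), $u_m$ occurs in $x$ on the interval
$$\Bigl[-\sum_{j<m}\varepsilon_jh_j,\ \sum_{j<m}(1-\varepsilon_j)h_j\Bigr).$$
The same holds for $y$ with $\varepsilon'$. In both cases these intervals exhaust $\mathbb Z$. It follows that $(x,y)$ is a well-defined continuous function of $(\varepsilon_j)_{j\in J}$. It also follows that changing one free digit $\varepsilon_j$ from $0$ to $1$ replaces $(x,y)$ by $(T^{h_j}x,T^{h_j}y)$.

No word of $\Omega$ is periodic, so changing one free digit always changes the right half of $x$. These right halves therefore form a nonempty compact set without isolated points, which is uncountable.

Discard the countably many parameters that have only finitely many zeros in $J$. For each remaining parameter, $(T^{h_j}x,T^{h_j}y)\to(x,y)$ as $j\to\infty$ along those zeros, and $h_j\to\infty$. So every finite pattern of the pair recurs arbitrarily far to the right. The right halves of $x$ and $y$ are thus proximal, and $x_t\ne y_t$ for some $t\ge0$.

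Put $w=x_tx_{t+1}\cdots$. This word is proximal both to itself and to $y_ty_{t+1}\cdots$. Hence $w|_{x_t}$ and $w|_{y_t}$ are both central. Each $T^t$ is finite-to-one on $\Omega$, so uncountably many words $w$ arise. All but countably many of them are nonsingular. ∎
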